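\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[a4paper,lmargin=2.3cm,rmargin=2.3cm,tmargin=3.5cm,bmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NA}{\operatorname{NA}}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[An explicit norm with algebraically trivial norm-attaining set]
{An explicit norm on $c_0$ whose set of norm-attaining functionals is algebraically trivial}
\author{Claude}
\date{Autonomous unpublished manuscript}

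\begin{abstract}
We give a short and elementary proof of Mart\'{\i}n's theorem that there is a Banach space whose norm-attaining functionals meet each two-dimensional subspace of the dual in at most two lines. The space is $c_0$, with a unit ball defined by one explicit inequality. The proof gives more: any number of pairwise non-proportional norm-attaining functionals on this space are linearly independent. We add some consequences for proximinality and for norm-attaining operators of rank two.
\end{abstract}

\maketitle

\section{Introduction}

All Banach spaces in this note are real. The dual, the closed unit ball and the unit sphere of a space $X$ are denoted by $X^*$, $B_X$ and $S_X$. We let $\NA(X,\R)$ be the set of \emph{norm-attaining} functionals, that is, of those $f\in X^*$ with $f(x)=\|f\|$ for some $x\in S_X$. A closed subspace $M$ of $X$ is \emph{proximinal} when each point of $X$ has a nearest point in $M$. We write $x(k)$ for the $k$-th term of a sequence $x$, and $e_k$ for the $k$-th unit vector.

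By the Bishop--Phelps theorem $\NA(X,\R)$ is dense in $X^*$, but it may have very little linear structure. Answering a question of Singer \cite[Problem~2.1]{Singer}, Read \cite{Read} renormed $c_0$ so that no subspace of codimension two is proximinal. Rmoutil \cite{Rmoutil} proved that the norm-attaining functionals on Read's space contain no two-dimensional subspace, which settled a problem of Godefroy \cite[Problem~III]{Godefroy}. Kadets, L\'opez, Mart\'{\i}n and Werner then simplified and extended the construction \cite{KLMW1}, and asked whether $\NA(X,\R)$ must at least contain a non-trivial cone \cite[Problem~2.11]{KLMW2}.

Mart\'{\i}n \cite[Theorem~1]{Martin} gave a strong negative answer: for a suitable renorming of $c_0$, no two-dimensional subspace of the dual contains more than two lines of norm-attaining functionals. Such a norm has to be smooth, and much of his argument, the only one we know of, goes into reconciling smoothness with the sign comparisons of \cite{KLMW1}. It uses a preliminary smooth renorming of $c_0$ from \cite{DGS}, a dense operator range in the dual which meets the norm-attaining functionals only at zero, an injective operator from $\ell_1(\N\times\N)$ into that range with infinitely many density properties, and an $\ell_1$-sum of smooth renormings of $\ell_1$.

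Our purpose is to prove Mart\'{\i}n's theorem without any of these tools. We take as unit ball the set
\begin{equation}\label{eq-ball}
B=\left\{x\in c_0\colon \sum_{k=1}^\infty x(k)^{2^k}
+\sum_{n=2}^\infty\left(\sum_{k=1}^\infty \frac{x(k)}{n^k}\right)^{2^n}\leq 1\right\}.
\end{equation}
Every norm-attaining functional is then a multiple of a derivative of the function in \eqref{eq-ball}, and two passages to the limit show that these derivatives are linearly independent. The proof needs only calculus and quotes no earlier result. It also excludes linear relations of any length, whereas the statement in \cite{Martin} concerns relations among three functionals.

Several ingredients come from earlier work. The plan of adding to the norm of $c_0$ a term built from a sequence of functionals goes back to Read. Comparing the coefficients of these functionals in a linear relation is the method of \cite[Theorem~3.1]{KLMW1} and \cite{Martin}, and analytic functions supply the required independence in \cite[Lemma~2.5]{KLMW1}. The matrix $(n^{-k})$, up to a shift of the index, and the limit which isolates a first non-zero coefficient appear (for finite sums) in Luo's work on the complex Bishop--Phelps problem \cite[Lemma~2.1]{Luo}. Sums of even powers with growing exponents are a standard source of smooth norms on $c_0$, see \cite{DFH,FPWZ}. The new point is to use growing exponents in the added term as well. This makes smoothness automatic, and it allows the lexicographic order to replace all the density arguments (Lemma~\ref{lemma-powers}).

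After proving Theorem~\ref{theorem-main}, we check that the complements obtained in \cite{Martin} are available here too:
\begin{enumerate}[-]
\item the norm can be chosen arbitrarily close to the supremum norm (Remark~\ref{remark-eps});
\item it is smooth and strictly convex, and a small perturbation has a strictly convex bidual (Proposition~\ref{prop-geometry});
\item $c_0$ may be replaced by any weakly compactly generated space which contains it and embeds into $\ell_\infty$ (Proposition~\ref{prop-WCG}).
\end{enumerate}
Subsections~\ref{subsec-prox} and \ref{subsec-operators} deal with proximinality and with operators of rank two.

\section{The example}

For $x\in\ell_\infty$ and $n\geq 2$, put
$$
v_n(x)=\sum_{k=1}^\infty\frac{x(k)}{n^k},
\qquad\text{so that}\qquad |v_n(x)|\leq\frac{\|x\|_\infty}{n-1}.
$$
With this notation $B=\{x\in c_0\colon F(x)\leq 1\}$, where
$$
F(x)=\sum_{k=1}^\infty x(k)^{2^k}+\sum_{n=2}^\infty v_n(x)^{2^n}\qquad (x\in c_0).
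$$

\begin{theorem}\label{theorem-main}
The set $B$ is the closed unit ball of an equivalent norm $p$ on $c_0$. For $\X=(c_0,p)$, every finite family of non-zero, pairwise non-proportional elements of $\NA(\X,\R)$ is linearly independent.

In particular, if $Z$ is a two-dimensional subspace of $\X^*$, then $Z\cap\NA(\X,\R)$ lies in the union of two one-dimensional subspaces, and $S_Z\cap \NA(\X,\R)$ has at most four points. Equivalently, a segment whose endpoints are linearly independent and norm-attaining contains no other norm-attaining functional.
\end{theorem}

One preliminary result is needed.

\begin{lemma}\label{lemma-powers}
Let $x_1,\dots,x_m\in\ell_\infty$ be non-zero, with $x_i\neq\pm x_j$ for $i\neq j$. If $c_1,\dots,c_m\in\R$ satisfy
\begin{equation}\label{eq-powers}
\sum_{i=1}^m c_i\,v_n(x_i)^{2^n-1}=0\qquad (n\geq 2),
\end{equation}
then $c_1=\dots=c_m=0$.
\end{lemma}

\begin{proof}
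For a non-zero $y\in\ell_\infty$, write $y\succ 0$ if its first non-zero term $y(k)$ is positive. In that case $n^kv_n(y)\to y(k)$ as $n\to\infty$, so $v_n(y)\geq n^{-k-1}$ for large $n$.

Suppose that some $c_i$ is non-zero, and discard the indices with $c_i=0$. The exponents in \eqref{eq-powers} are odd, so we may replace $(x_i,c_i)$ by $(-x_i,-c_i)$ and assume that $x_i\succ0$ for all $i$. Relabel so that $x_1$ is the largest vector in the lexicographic order, that is, $x_1-x_i\succ 0$ for $i>1$. By the first paragraph, there is $K\in\N$ such that for all large $n$,
$$
0<v_n(x_1)\leq 1\qquad\text{and}\qquad 0<v_n(x_i)\leq v_n(x_1)-n^{-K}\quad (i>1).
$$
Hence, for $i>1$,
$$
0<\left(\frac{v_n(x_i)}{v_n(x_1)}\right)^{2^n-1}\leq\bigl(1-n^{-K}\bigr)^{2^n-1}
\leq\exp\left(-\frac{2^n-1}{n^K}\right)\longrightarrow 0.
$$
Dividing \eqref{eq-powers} by $v_n(x_1)^{2^n-1}$ and letting $n\to\infty$ gives $c_1=0$, a contradiction.
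\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem-main}]
The argument has three steps.

\begin{step}\label{step-norm}
\emph{The norm.} The function $F$ is finite on $c_0$ because $x(k)\to0$ and $v_n(x)\to 0$. Being a sum of non-negative, even, convex, continuous functions, it is even, convex and lower semicontinuous. If $F(x)\leq 1$, then $\|x\|_\infty\leq 1$; and if $\|x\|_\infty\leq\frac12$, then $F(x)\leq 2\sum_{k\geq1}4^{-k}<1$. So $B$ is closed, convex and symmetric, with $\frac12B_{c_0}\subseteq B\subseteq B_{c_0}$. It is therefore the closed unit ball of an equivalent norm $p$.
\end{step}

\begin{step}\label{step-derivative}
\emph{The norm-attaining functionals.} Let $x,h\in c_0$. For all large $k$ and $n$, the numbers $x(k)+sh(k)$ and $v_n(x+sh)$ stay in $[-\frac12,\frac12]$ when $|s|\leq 1$. Thus $s\mapsto F(x+sh)$ may be differentiated term by term, and its derivative at $s=0$ is
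\begin{equation}\label{eq-derivative}
D_x(h)=\sum_{k=1}^\infty 2^k\,x(k)^{2^k-1}\,h(k)+\sum_{n=2}^\infty 2^n\,v_n(x)^{2^n-1}\,v_n(h).
\end{equation}
Note that $D_x\in\X^*$, that $D_{-x}=-D_x$, and that $D_x(x)>0$ for $x\neq0$.

We claim that \emph{if $f\in\X^*$ attains its norm at $x\in S_\X$, then $f$ is a multiple of $D_x$.} Take $h\in\ker D_x$ and $\eps>0$. Since $D_x(h-\eps x)<0$, for small $s>0$ we have
$$
F\bigl(x+s(h-\eps x)\bigr)<F(x)\leq 1.
$$
As $x$ maximizes $f$ on $B$, this forces $f(h-\eps x)\leq 0$. Letting $\eps\to0$ and doing the same with $-h$, we get $f(h)=0$. So $\ker D_x\subseteq\ker f$, which proves the claim.
\end{step}

\begin{step}\label{step-independence}
\emph{Linear independence.} Let $f_1,\dots,f_m$ be non-zero and pairwise non-proportional, and let them attain their norms at $x_1,\dots,x_m\in S_\X$. By Step~\ref{step-derivative}, each $f_i$ is a non-zero multiple of $D_{x_i}$, and so $x_i\neq\pm x_j$ for $i\neq j$. It suffices to prove the following:
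\begin{equation}\label{eq-independent}
\begin{gathered}
\text{if $x_1,\dots,x_m\in S_\X$ and $x_i\neq\pm x_j$ for $i\neq j$,}\\
\text{then $D_{x_1},\dots,D_{x_m}$ are linearly independent.}
\end{gathered}
\end{equation}
Assume that $\sum_{i=1}^m c_iD_{x_i}=0$ and put
$$
b_n=2^n\sum_{i=1}^m c_i\,v_n(x_i)^{2^n-1}\qquad(n\geq 2).
$$
We have $\sum_n|b_n|<\infty$, because $v_n(x_i)\to0$. Evaluating the relation at $e_k$ gives
\begin{equation}\label{eq-at-ek}
\sum_{n=2}^\infty\frac{b_n}{n^k}=-2^k\sum_{i=1}^m c_i\,x_i(k)^{2^k-1}\qquad(k\in\N).
\end{equation}
Suppose that $(b_n)$ has a first non-zero term $b_N$. Multiplying \eqref{eq-at-ek} by $N^k$, and using $|x_i(k)|\leq1$ and $2^k-1\geq k$, we obtain
\begin{equation}\label{eq-estimate}
\left|\sum_{n=N}^\infty b_n\left(\frac Nn\right)^k\right|
\leq\sum_{i=1}^m|c_i|\,\bigl(2N|x_i(k)|\bigr)^k.
\end{equation}
As $k\to\infty$, the left side tends to $|b_N|$ by dominated convergence, while the right side tends to $0$ since $x_i\in c_0$. This contradiction shows that all the $b_n$ vanish. By Lemma~\ref{lemma-powers}, so do all the $c_i$.
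\end{step}

The second paragraph of the theorem is the case $m=3$, since three elements of a two-dimensional space are never linearly independent.
\end{proof}

\subsection{Remarks and variants of the construction}

Nothing in this subsection or the later ones is needed for Theorem~\ref{theorem-main}. We begin with the distance from $p$ to the usual norm.

\begin{remark}\label{remark-eps}
{\slshape For every $\eps>0$, the independence property in Theorem~\ref{theorem-main} holds for some norm $p$ on $c_0$ with $\|\cdot\|_\infty\leq p\leq(1+\eps)\|\cdot\|_\infty$.} Put $r=(1+\eps)^{-1}$, choose $j\in\N$ with $2\sum_{k\geq1}r^{2^{k+j}}\leq1$, and use the exponents $2^{k+j}$ and $2^{n+j}$ in $F$. Then $rB_{c_0}\subseteq B\subseteq B_{c_0}$. The proofs of the lemma and of the theorem apply with the new exponents, the right side of \eqref{eq-estimate} being multiplied by $2^j$.
\end{remark}

Next we look at the geometry of $\X$. Let $q(x)=\bigl(\sum_{k\geq1}x(k)^2/k!\bigr)^{1/2}$ for $x\in\ell_\infty$.

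\begin{proposition}\label{prop-geometry}
The space $\X$ is smooth and strictly convex. For every $\delta>0$, the space $(c_0,p+\delta q)$ has the independence property in Theorem~\ref{theorem-main}, and its bidual is strictly convex.
\end{proposition}

\begin{proof}
By Step~\ref{step-derivative}, the only $f\in S_{\X^*}$ with $f(x)=1$ at a given $x\in S_\X$ is $D_x/D_x(x)$, so $\X$ is smooth. If also $f(y)=1$ with $y\in S_\X$, then $y\neq-x$ and $D_y$ is proportional to $D_x$. Hence $y=x$ by \eqref{eq-independent}, and $\X$ is strictly convex.

The norm $p+\delta q$ is smooth too, so each of its norm-attaining functionals is a multiple of its derivative at some $x\in S_\X$, and hence of $D_x+\delta D_x(x)\,q'(x)$. This expression is odd in $x$, and $q'(x)(e_k)=x(k)/(k!\,q(x))$. When Step~\ref{step-independence} is repeated for these functionals, the right side of \eqref{eq-estimate} gains a term $O(N^k/k!)$, which tends to zero. The rest of that step is unchanged.

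Finally, for any bounded operator $R$, the bidual norm of $\|x\|+\|Rx\|$ is $\|x^{**}\|+\|R^{**}x^{**}\|$ \cite[Lemma~2.1(b)]{KLMW1}. So the bidual norm of $p+\delta q$ is $p^{**}+\delta q$ on $\ell_\infty$. It is strictly convex because $q$ is.
\end{proof}

The same formula works in the spaces considered in \cite{Martin}, which include all separable spaces containing $c_0$.

\begin{proposition}\label{prop-WCG}
Suppose that $X$ is weakly compactly generated, contains an isomorphic copy of $c_0$, and embeds isomorphically into $\ell_\infty$. Then some equivalent norm on $X$ has the independence property in Theorem~\ref{theorem-main}.
\end{proposition}

\begin{proof}
A weakly compactly generated space has an equivalent smooth norm, and each of its separable subspaces lies in a separable complemented one \cite{AL}. Moreover, a copy of $c_0$ in a separable space is complemented \cite{Sobczyk}. We may thus write $X=c_0\oplus Y$, where $Y$ carries a smooth norm $|\cdot|$. As $Y$ embeds into $\ell_\infty$, some sequence $(y_k^*)$ in $B_{Y^*}$ separates its points. For $u=(x,y)\in X$, define
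\begin{gather*}
Ju=\bigl(x(1),y_1^*(y),x(2),y_2^*(y),\dots\bigr)\in\ell_\infty,\\
G(u)=|y|^2+\sum_{k=1}^\infty x(k)^{2^k}+\sum_{n=2}^\infty v_n(Ju)^{2^n}.
\end{gather*}
Steps~\ref{step-norm} and \ref{step-derivative} apply to $G$, with $\max\{\|x\|_\infty,|y|\}$ in place of the supremum norm. In Step~\ref{step-independence}, take points $u_i=(x_i,y_i)$, define $b_n$ with $Ju_i$ in place of $x_i$, and evaluate at $(e_k,0)$. This gives \eqref{eq-at-ek} with $n^{2k-1}$ instead of $n^k$. After multiplication by $N^{2k-1}$, the right side is at most $\sum_i|c_i|(2N^2|x_i(k)|)^k$ in absolute value, so again all the $b_n$ vanish. Since $J$ is linear and injective, Lemma~\ref{lemma-powers} applies to $Ju_1,\dots,Ju_m$ and ends the proof.
\end{proof}

\subsection{Proximinality in the space $\X$}\label{subsec-prox}

For $d=2$, the next statement gives for our space the proximinality properties established in \cite{Martin}.

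\begin{proposition}
Let $M$ be a closed subspace of $\X$ of finite codimension $d\geq1$. Then the set $A=\{x\in B_\X\colon\dist(x,M)=1\}$ has at most $2d$ points. Consequently, the classes $x+M$ for which $x$ has a nearest point in $M$ are covered by $d$ one-dimensional subspaces of $\X/M$.
\end{proposition}

\begin{proof}
If $x\in A$, the Hahn--Banach theorem provides $f\in M^\perp$ with $f(x)=\|f\|=1$, so $D_x\in M^\perp$ by Step~\ref{step-derivative}. As $\dim M^\perp=d$, statement \eqref{eq-independent} allows at most $d$ pairs $\pm x$ in $A$. For the last assertion, note that $(x-z)/p(x-z)\in A$ whenever $z\in M$ is a nearest point to $x\notin M$.
\end{proof}

\subsection{Relation with norm-attaining operators of rank two}\label{subsec-operators}

An operator $T$ on $X$ attains its norm if $\|Tx\|=\|T\|$ for some $x\in S_X$. When $\NA(X,\R)$ contains a non-trivial cone, there are norm-attaining operators of rank two from $X$ into every Banach space of dimension at least two \cite[Corollary~2.10]{KLMW2}. The converse is asked in \cite[Problem~2.12]{KLMW2}, and $\X$ shows that it fails.

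\begin{proposition}
For every Banach space $Y$ of dimension at least two, some operator of rank two from $\X$ into $Y$ attains its norm.
\end{proposition}

\begin{proof}
By \cite[Remark~2.2(a)]{KLMW2}, the general case follows from that of the Euclidean plane $Y=\ell_2^2$. Choose a multiple $u$ of $e_2$ with $F(u)=1$, and put $a=D_u(u)>0$ and $f=D_u/a$. The function $x\mapsto F(x)-x(1)^2$ is convex. Since $u(1)=0$, its value at $u$ is $1$ and its derivative there is $D_u$. Hence
$$
1-x(1)^2\geq F(x)-x(1)^2\geq 1+D_u(x-u)\qquad(x\in B).
$$
Applied to $\pm x$, this gives $|f(x)|+x(1)^2/a\leq1$, and so $f(x)^2+x(1)^2/a\leq 1$ on $B$. The operator $Tx=\bigl(f(x),x(1)/\sqrt a\bigr)$ therefore has norm at most one, and $Tu=(1,0)$ with $u\in B$. It has rank two because the second coordinate of $Te_1$ is not zero.
\end{proof}

This does not decide the corresponding question for Mart\'{\i}n's own space, which is posed in \cite{Martin}.

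\begin{thebibliography}{99}

\bibitem{AL} D.~Amir and J.~Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. \textbf{88} (1968), 35--46.

\bibitem{DGS} G.~Debs, G.~Godefroy, and J.~Saint Raymond, \emph{Topological properties of the set of norm-attaining linear functionals}, Canad. J. Math. \textbf{47} (1995), 318--329.

\bibitem{DFH} R.~Deville, V.~Fonf, and P.~H\'ajek, \emph{Analytic and polyhedral approximation of convex bodies in separable polyhedral Banach spaces}, Israel J. Math. \textbf{105} (1998), 139--154.

\bibitem{FPWZ} M.~Fabian, D.~Preiss, J.~H.~M.~Whitfield, and V.~Zizler, \emph{Separating polynomials on Banach spaces}, Quart. J. Math. Oxford \textbf{40} (1989), 409--422.

\bibitem{Godefroy} G.~Godefroy, \emph{The Banach space $c_0$}, Extracta Math. \textbf{16} (2001), 1--25.

\bibitem{KLMW1} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n, and D.~Werner, \emph{Equivalent norms with an extremely nonlineable set of norm attaining functionals}, J. Inst. Math. Jussieu \textbf{19} (2020), 259--279.

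\bibitem{KLMW2} V.~Kadets, G.~L\'opez, M.~Mart\'{\i}n, and D.~Werner, \emph{Norm attaining operators of finite rank}, in: The Mathematical Legacy of Victor Lomonosov, De Gruyter, 2020. Numbering as in arXiv:1905.08272.

\bibitem{Luo} X.~Luo, \emph{A bounded closed convex set in $c_0(\mathbb{C})$ without modulus support functionals}, preprint (2026), arXiv:2610.36771.

\bibitem{Martin} M.~Mart\'{\i}n, \emph{A Banach space whose set of norm-attaining functionals is algebraically trivial}, J. Funct. Anal. \textbf{288} (2025), 110815; arXiv:2406.07273.

\bibitem{Read} C.~J.~Read, \emph{Banach spaces with no proximinal subspaces of codimension 2}, Israel J. Math. \textbf{223} (2018), 493--504.

\bibitem{Rmoutil} M.~Rmoutil, \emph{Norm-attaining functionals need not contain 2-dimensional subspaces}, J. Funct. Anal. \textbf{272} (2017), 918--928.

\bibitem{Singer} I.~Singer, \emph{The Theory of Best Approximation and Functional Analysis}, SIAM, Philadelphia, 1974.

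\bibitem{Sobczyk} A.~Sobczyk, \emph{Projection of the space $(m)$ on its subspace $(c_0)$}, Bull. Amer. Math. Soc. \textbf{47} (1941), 938--947.

\end{thebibliography}

\end{document}
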